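\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}

\title{A short proof of duality for small functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biedermann and Chorny constructed a model structure on the small functors from
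spectra to spectra for which the Yoneda embedding of $\Sp^{\op}$ is a right
Quillen equivalence. We obtain the same model structure directly, without a
localization construction or any form of the Bousfield--Friedlander theorem. The
essential factorization comes from pulling back one fibration to the cofiber of
a cofibration. We also give a short proof of their representability theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a short proof of the following theorem of G.~Biedermann and B.~Chorny
\cite[Theorem~6.11]{BC}. Here $\Sp^{\Sp}$ is the category of small functors from
spectra to spectra, $Y$ is the Yoneda embedding, and $Z$ is its left adjoint.

\medskip
\noindent\textbf{Theorem~\ref{main}.} \emph{The category $\Sp^{\Sp}$ has a proper
model structure whose cofibrations are the fibrant-projective cofibrations and
whose weak equivalences are the maps inverted by the left derived functor of $Z$.
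For this structure, $Z\colon\Sp^{\Sp}\rightleftarrows\Sp^{\op}:\!Y$ is a Quillen
equivalence.}
\medskip

We also reprove the accompanying representability theorem
\cite[Theorem~7.4]{BC}.

\medskip
\noindent\textbf{Theorem~\ref{brown}.} \emph{Let $F\in\Sp^{\Sp}$ preserve homotopy
pullbacks and homotopy products of fibrant spectra. Then $F$ is
fibrant-projectively weakly equivalent to $\hom(A,-)$ for a fibrant and
cofibrant spectrum $A$. If $F$ is cofibrant, there is a weak equivalence
$F\to\hom(A,-)$.}
\medskip

Throughout, $(\Sp,\wedge,S,\hom)$ is a closed symmetric monoidal model category
for the stable homotopy category. We assume that it is combinatorial, that $S$ is
cofibrant, that the monoid axiom holds, and that it is right proper and strongly
left proper (Definition~\ref{axioms}). These are the conditions under which the
theorems are proved in \cite{BC}. The introduction there lists only some of them;
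the others enter through \cite[Theorem~3.6 and Section~4]{BC}, which provide the
proper model category to be localized. They hold for both models considered
there, symmetric spectra and Lydakis' simplicial functors. The simplicial
structure on $\Sp$ and the flatness of cofibrant spectra, also used in \cite{BC},
will not be needed.

The interest of Theorem~\ref{main} is that it turns Spanier--Whitehead duality
into a fibrant replacement (Corollary~\ref{duality}). A different model for
$\Sp^{\op}$, on pro-spectra, is due to J.~D.~Christensen and D.~C.~Isaksen
\cite{CI}.

The difficulty lies in the existence of the model structure. A proper class of
maps has to be inverted, and the factorizations in $\Sp^{\Sp}$ are not known to
be functorial. The proof in \cite{BC} assigns to every functor a map $F\to QF$,
built from a cofibrant replacement, a mapping cylinder and a pushout. It shows
that $Q$ is homotopy idempotent, is functorial up to homotopy, and can be
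rectified on commutative squares. It then extends the theorem of A.~K.~Bousfield
and E.~M.~Friedlander \cite[Appendix~A]{BF} to such constructions. Among the other
extensions of that theorem, A.~E.~Stanculescu's \cite{Sta} requires $Q$ to be a
functor, and V.~Carmona's \cite{Car} accommodates the constructions of \cite{BC}
and produces semimodel structures.

Our proof has no $Q$. The Bousfield--Friedlander argument needs compatible local
approximations to both ends of a map, and these ends need not be cofibrant. In a
stable setting it suffices to approximate one object, the cofiber, and the
cofiber of a cofibration is always cofibrant. It therefore has an actual map to a
representable functor, the derived unit. Pulling back along this map gives the
required factorization (Proposition~\ref{key}). The pattern is borrowed from
M.~Hovey's construction of abelian model structures from cotorsion pairs
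\cite[Section~5]{Hov2}, where a monomorphism is factored by pulling back an
approximation of its cokernel.

No result of \cite{BC} is assumed, but three arguments are adapted from there.
The choice of cardinal in Lemma~\ref{soa} is that of \cite[Lemma~3.17]{BC}; by
applying it to all maps at once we avoid the generalized small object argument.
Lemma~\ref{models} follows \cite[Lemma~4.2]{BC}, and Lemma~\ref{edges} is the
argument of \cite[Proposition~6.8]{BC}. For Theorem~\ref{brown} we replace the
cellular induction of \cite{BC} by the solution set argument of A.~Heller
\cite{Hel} and A.~Neeman \cite{Nee}, which we include in full.

All functors $\Sp\to\Sp$ and their natural transformations are enriched over
$\Sp$. We write $R^A=\hom(A,-)$. A functor is \emph{small} if it is the left Kan
extension of its restriction to a small full subcategory. Factorizations in a
model category are not required to be functorial.

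Section~\ref{s:yoneda} recalls the Yoneda adjunction, and
Section~\ref{s:proj} constructs the fibrant-projective model structure.
Section~\ref{s:models} checks our assumptions for the two models of spectra. The
new argument is in Section~\ref{s:main}, which proves Theorem~\ref{main}.
Representability is treated in Section~\ref{s:rep}.

\section{Small functors and the Yoneda adjunction}\label{s:yoneda}

Write $\cF=\Sp^{\Sp}$. Fix sets $I$ and $J$ of generating cofibrations and
generating trivial cofibrations of $\Sp$. Fix a regular cardinal $\lambda$ such
that $\Sp$ is locally $\lambda$-presentable, and such that $S$ and the sources and
targets of the maps in $I\cup J$ are $\lambda$-presentable. The letter $\mu$
always denotes a regular cardinal $\geq\lambda$, so $\Sp$ is also locally
$\mu$-presentable. A functor is \emph{$\mu$-accessible} if it preserves
$\mu$-filtered colimits, and \emph{accessible} if it does so for some $\mu$.

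The following facts are standard; compare \cite{DL}.

\begin{lemma}\label{accessible}
\begin{enumerate}
\item For all sufficiently large $\mu$, the functor $R^X$ is $\mu$-accessible
whenever $X$ is $\mu$-presentable.
\item A functor $\Sp\to\Sp$ is small if and only if it is accessible.
\item $\cF$ is pointed, complete and cocomplete, with limits and colimits
computed objectwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $R^K$ is a right adjoint between locally presentable categories, hence
accessible \cite[2.23]{AR}. Let $\mu$ be so large that $R^K$ is $\mu$-accessible
for all $\lambda$-presentable $K$. For these $K$, the functors $\Sp(K,-)$ preserve
$\mu$-filtered colimits and jointly reflect isomorphisms. So (1) follows from
$\Sp(K,R^X(-))\cong\Sp(X,R^K(-))$.

The left Kan extension of the restriction of $F$ to a small full subcategory
$\mathcal A$ is $\int^{X\in\mathcal A}R^X\wedge F(X)$, which is accessible.
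Conversely, let $F$ be $\mu$-accessible with $\mu$ as in (1), and let $\mathcal A$
consist of the $\mu$-presentable spectra. The Kan extension is then
$\mu$-accessible, and its map to $F$ is invertible on $\mathcal A$, hence
everywhere. This proves (2).

Objectwise colimits of $\mu$-accessible functors are $\mu$-accessible. So are
objectwise limits of size less than $\mu$, since these commute with
$\mu$-filtered colimits \cite[1.59]{AR}. Now (3) follows from (2).
\end{proof}

For small $F$, the spectrum $ZF=\hom(F,\Id)$ of natural transformations is an end
over a small category. The enriched Yoneda lemma \cite[\S2.4]{Kel} and the
symmetry of $\wedge$ give
\begin{equation}\label{yoneda}
\cF(R^X\wedge K,F)\cong\Sp(K,F(X)),\qquad
\cF(F,R^A)\cong\Sp(A,ZF),\qquad ZR^A\cong A.
\end{equation}
Thus $Z\colon\cF\to\Sp^{\op}$ is left adjoint to the functor $Y\colon A\mapsto R^A$,
and the counit is an isomorphism.

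\section{The fibrant-projective model structure}\label{s:proj}

We first recall some facts about proper model categories
\cite[A.2]{BF}, \cite[\S\S13.3, 13.5]{Hir}. A commutative square
\[
\xymatrix@=16pt{X_0\ar[r]\ar[d]&X_1\ar[d]\\ X_2\ar[r]&X_3}
\]
is a \emph{homotopy pushout} if $X_1'\sqcup_{X_0}X_2\to X_3$ is a weak equivalence,
where $X_0\to X_1'\to X_1$ is a cofibration followed by a weak equivalence. This
does not depend on the factorization or on which leg is factored, and it is
invariant under weak equivalences of squares. \emph{Homotopy pullbacks} are dual.
In a stable model category the two notions agree \cite[Remark~7.1.12]{Hov}.
Whenever they agree we call such squares \emph{exact}, and the following hold.
\begin{itemize}
\item[(E1)] Pushouts along cofibrations and pullbacks along fibrations are exact.
\item[(E2)] If two squares are placed side by side, and the right square and the
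rectangle are exact, then the left square is exact.
\item[(E3)] An edge of an exact square is a weak equivalence if and only if the
opposite edge is.
\end{itemize}

\begin{definition}[{\cite{SS}, \cite[Definition~4.6]{DRO}}]\label{axioms}
Let $\cD$ be the class of transfinite composites of cobase changes of maps
$K\wedge i$, with $K$ any spectrum and $i$ a cofibration. We call $\Sp$
\emph{strongly left proper} if cobase change along maps in $\cD$ preserves weak
equivalences. The \emph{monoid axiom} says that the maps built in the same way
from trivial cofibrations $i$ are weak equivalences.
\end{definition}

Taking $K=S$ shows that $\Sp$ is left proper. Moreover, a pushout along a map in
$\cD$ is a homotopy pushout: factor the other leg, and use that $\cD$ is closed
under cobase change.

\begin{definition}[\cite{BC}]
A map $f$ in $\cF$ is a \emph{(fibrant-projective) weak equivalence} or
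\emph{fibration} if $f(X)$ is one for every fibrant spectrum $X$. It is a
\emph{cofibration} if it has the left lifting property with respect to the
trivial fibrations.
\end{definition}

\begin{theorem}\label{projective}
These classes form a proper model structure on $\cF$. A square in $\cF$ is a
homotopy pushout if and only if it is a homotopy pullback.
\end{theorem}

\begin{proof}
For $T=I$ or $J$, a \emph{$T$-cell map} is a transfinite composite of cobase
changes of maps $R^X\wedge t$ with $X$ fibrant and $t\in T$. By \eqref{yoneda},
$I$-cell maps lift against trivial fibrations and $J$-cell maps lift against all
fibrations, so both are cofibrations. The values of an $I$-cell map lie in $\cD$,
and $J$-cell maps are weak equivalences by the monoid axiom.

Lemma~\ref{soa} below gives the two factorizations. By the retract argument,
every cofibration is a retract of an $I$-cell map with the same source, and every
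trivial cofibration is a retract of a $J$-cell map. The latter gives the remaining
lifting axiom. The retract and two-out-of-three axioms are clear.

Right properness is checked on fibrant spectra. So is left properness for cobase
change along $I$-cell maps, and the general case follows by retracts.

Finally, test whether a square is a homotopy pushout by factoring one leg as an
$I$-cell map followed by a trivial fibration. Pushouts along maps in $\cD$ are
homotopy pushouts, so the test succeeds if and only if the square is a homotopy
pushout at every fibrant spectrum. Homotopy pullbacks are also detected at fibrant
spectra, since fibrations evaluate there to fibrations. The two notions agree in
$\Sp$, hence in $\cF$.
\end{proof}

\begin{corollary}\label{pair}
The adjunction $Z\colon\cF\rightleftarrows\Sp^{\op}:\!Y$ is a Quillen pair. If $X$
is fibrant and $K$ is cofibrant, then $R^X\wedge K$ is cofibrant. In particular,
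$R^X$ is cofibrant.
\end{corollary}

\begin{proof}
For fibrant $X$, the functor $\hom(-,X)$ takes (trivial) cofibrations to (trivial)
fibrations, so $Y$ is right Quillen. The rest follows from \eqref{yoneda} and the
cofibrancy of $S$.
\end{proof}

It remains to supply the factorizations.

\begin{lemma}\label{cardinals}
There are arbitrarily large $\mu$ such that every fibrant spectrum is a
$\mu$-filtered colimit of $\mu$-presentable fibrant spectra.
\end{lemma}

\begin{proof}
The fibrant spectra are the objects injective with respect to the set $J$. Such
objects form an accessible category, whose inclusion into $\Sp$ is an accessible
functor \cite[4.8]{AR}. By the uniformization theorem \cite[2.19]{AR}, for
arbitrarily large $\mu$ this category is $\mu$-accessible and the inclusion
preserves $\mu$-filtered colimits and $\mu$-presentable objects.
\end{proof}

\begin{lemma}\label{soa}
Every map $f\colon F\to G$ in $\cF$ factors as an $I$-cell map followed by a
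trivial fibration, and as a $J$-cell map followed by a fibration.
\end{lemma}

\begin{proof}
Let $T=I$ or $J$. Choose $\mu$ as in Lemmas~\ref{accessible}(1) and
\ref{cardinals}, so large that $F$ and $G$ are $\mu$-accessible. Apply the
ordinary small object argument to the set of maps $R^X\wedge t$, where $t\in T$
and $X$ runs over the $\mu$-presentable fibrant spectra up to isomorphism. Their
sources are small by \eqref{yoneda}. We obtain a $T$-cell map $F\to H$ and a map
$p\colon H\to G$ such that $p(X)$ has the right lifting property with respect to
$T$ for these $X$.

The functor $H$ is $\mu$-accessible, being built by colimits from
$\mu$-accessible functors. So for any fibrant $X$, the map $p(X)$ is a
$\mu$-filtered colimit of maps with this lifting property. It has the property
too, because every square from $t\in T$ to $p(X)$ factors through a term of the
colimit.
\end{proof}

\section{Two models of spectra}\label{s:models}

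Symmetric spectra of simplicial sets \cite{HSS} and pointed simplicial functors
\cite{Lyd}, with their stable model structures, are combinatorial, right proper
monoidal model categories with cofibrant unit, and they satisfy the monoid axiom.
See \cite[\S\S5.3--5.5]{HSS} for the first, and \cite{Lyd} and \cite[\S6]{DRO} for
the second. One argument gives the remaining assumption for both.

\begin{lemma}\label{models}
Both models are strongly left proper.
\end{lemma}

\begin{proof}
In both models colimits and tensors with pointed simplicial sets are levelwise,
and the generating cofibrations have the form
$i=G\wedge(\partial\Delta^n_+\to\Delta^n_+)$. Hence
$K\wedge i=(K\wedge G)\wedge(\partial\Delta^n_+\to\Delta^n_+)$ is levelwise
injective. Levelwise injections are closed under cobase change, transfinite
composition and retracts, so they include all maps in $\cD$.

Factor a stable equivalence as a trivial cofibration followed by a trivial
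fibration; the latter is a levelwise equivalence. Under cobase change along a
levelwise injection, the first factor remains a trivial cofibration and the second
remains a levelwise equivalence. Their composite is a stable equivalence.
\end{proof}

\section{The Quillen equivalence}\label{s:main}

Put $\cN=\Sp^{\op}$. Like $\Sp$, it is a proper stable model category. Applied to
its objects and maps, words such as \emph{fibrant} and \emph{cofibration} refer to
the model structure of $\cN$. In $\cF$, such words refer to
Theorem~\ref{projective} unless they carry the prefix $Z$.

\begin{definition}
A map in $\cF$ is a \emph{$Z$-equivalence} if the total left derived functor
$\mathbf LZ\colon\Ho(\cF)\to\Ho(\cN)$ takes it to an isomorphism. A map is a
\emph{$Z$-fibration} if it has the right lifting property with respect to all
cofibrations that are $Z$-equivalences.
\end{definition}

The $Z$-equivalences include the weak equivalences, satisfy two-out-of-three, and
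are closed under retracts. A map $f$ between cofibrant objects is a
$Z$-equivalence if and only if $Zf$ is a weak equivalence. Trivial fibrations are
$Z$-fibrations, and $Z$-fibrations are fibrations.

\begin{lemma}\label{adjoint}
Let $F\in\cF$ be cofibrant and $N\in\cN$ fibrant. A map $g\colon F\to YN$ is a
$Z$-equivalence if and only if its adjoint $ZF\to N$ is a weak equivalence.
\end{lemma}

\begin{proof}
A fibrant replacement of the spectrum $N$ gives a trivial fibration
$q\colon\hat N\to N$ in $\cN$. By Corollary~\ref{pair}, $Y\hat N$ is cofibrant and
$Yq$ is a trivial fibration. Lift $g$ to $h\colon F\to Y\hat N$. Then $g$ is a
$Z$-equivalence if and only if $h$ is, that is, if and only if $Zh$ is a weak
equivalence. The adjoint of $g$ is the composite
$ZF\xrightarrow{Zh}ZY\hat N\cong\hat N\xrightarrow{q}N$.
\end{proof}

\begin{lemma}\label{edges}
An edge of an exact square in $\cF$ is a $Z$-equivalence if and only if the
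opposite edge is.
\end{lemma}

\begin{proof}
Replace the initial corner by a cofibrant object, factor each leg as a cofibration
followed by a weak equivalence, and push out. Since the given square is a homotopy
pushout, it is weakly equivalent to the resulting pushout of cofibrations between
cofibrant objects. The functor $Z$ takes the latter to a pushout of cofibrations
in $\cN$. Apply (E1) and (E3).
\end{proof}

\begin{lemma}\label{acyclic}
If a cofibration $i\colon F\to G$ is a $Z$-equivalence, then $Zi$ is a trivial
cofibration. Consequently $Y$ takes fibrations to $Z$-fibrations.
\end{lemma}

\begin{proof}
The cofiber $G/F$ is cofibrant. The pushout square defining it is exact, and so is
its image under $Z$, since $Zi$ is a cofibration. By Lemma~\ref{edges}, $0\to G/F$
is a $Z$-equivalence, so $0\to Z(G/F)$ is a weak equivalence. By (E3), so is the
opposite edge $Zi$. The last statement follows by adjunction.
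\end{proof}

\begin{proposition}\label{key}
Every map $f\colon F\to G$ in $\cF$ factors as a cofibration that is a
$Z$-equivalence, followed by a $Z$-fibration.
\end{proposition}

\begin{proof}
Any map is a cofibration followed by a trivial fibration, so we may assume that
$f$ is a cofibration. Then $C=G/F$ is cofibrant. Choose a weak equivalence
$ZC\to N$ with $N$ fibrant. Its adjoint $\eta\colon C\to YN$ is a $Z$-equivalence
by Lemma~\ref{adjoint}. Factor $0\to N$ as a weak equivalence $0\to E$ followed by
a fibration $e\colon E\to N$, and form the diagram
\[
\xymatrix{
F\ar[r]^{u}\ar[d] & P\ar[r]^{p}\ar[d] & G\ar[d]\\
0\ar[r] & C'\ar[r]\ar[d] & C\ar[d]^{\eta}\\
 & YE\ar[r]_{Ye} & YN.
}
\]
The two squares on the right are pullbacks, and $u$ is induced by $f$ and the zero
map $F\to C'$.

By Lemma~\ref{acyclic}, $Ye$ is a $Z$-fibration, hence so are its base changes
$C'\to C$ and $p$. By (E1), both squares on the right are exact, and so is the
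upper rectangle, which is the pushout defining $C$. By (E2), the upper left square
is exact.

Lemma~\ref{edges}, applied to the lower square, shows that $C'\to YE$ is a
$Z$-equivalence. Since $E\to0$ is a trivial fibration, so is $YE\to0$. Hence
$0\to C'$ is a $Z$-equivalence. Lemma~\ref{edges}, applied to the upper left
square, now shows that $u$ is a $Z$-equivalence.

Write $u=qi$ with $i$ a cofibration and $q$ a trivial fibration. Then $i$ is a
$Z$-equivalence, $pq$ is a $Z$-fibration, and $f=(pq)i$.
\end{proof}

\begin{theorem}\label{main}
The cofibrations, $Z$-equivalences and $Z$-fibrations form a proper model
structure on $\Sp^{\Sp}$. For this structure,
$Z\colon\Sp^{\Sp}\rightleftarrows\Sp^{\op}:\!Y$ is a Quillen equivalence.
\end{theorem}

\begin{proof}
Let $p$ be a $Z$-fibration and a $Z$-equivalence. Write $p=qi$ with $i$ a
cofibration and $q$ a trivial fibration. Then $i$ is a $Z$-equivalence, so it
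lifts against $p$, and $p$ is a retract of $q$. Thus the $Z$-fibrations that are
$Z$-equivalences are exactly the trivial fibrations. One lifting axiom and one
factorization axiom therefore come from Theorem~\ref{projective}. The other
lifting axiom holds by definition, and the other factorization is
Proposition~\ref{key}. The retract and two-out-of-three axioms are clear.
Properness follows from (E1) and Lemma~\ref{edges}.

The functor $Z$ preserves cofibrations, and by Lemma~\ref{acyclic} it preserves
the new trivial cofibrations. So $(Z,Y)$ is still a Quillen pair, and
Lemma~\ref{adjoint} says precisely that it is a Quillen equivalence.
\end{proof}

\begin{remark}
This is the $Q$-local model structure of \cite{BC}. The cofibrations are the same,
and the construction $Q$ represents $\mathbf RY\circ\mathbf LZ$, so the
$Q$-equivalences are the $Z$-equivalences (compare
\cite[Proposition~6.7]{BC}).
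\end{remark}

\begin{corollary}\label{duality}
In the model structure of Theorem~\ref{main}, every small functor is weakly
equivalent to $R^A$ for a cofibrant spectrum $A$. If $K$ is a cofibrant spectrum
and $\hat S$ is a fibrant replacement of $S$, then a fibrant replacement of
$R^{\hat S}\wedge K$ is represented by a cofibrant replacement of the
Spanier--Whitehead dual $\hom(K,\hat S)$.
\end{corollary}

\begin{proof}
Let $F$ be cofibrant and let $A\to ZF$ be a cofibrant replacement in $\Sp$. The
adjoint map $F\to R^A$ is a $Z$-equivalence by Lemma~\ref{adjoint}, and
$R^A\to0$ is a $Z$-fibration by Lemma~\ref{acyclic}. The functor
$F=R^{\hat S}\wedge K$ is cofibrant, and $ZF\cong\hom(K,\hat S)$.
\end{proof}

\section{Representability up to weak equivalence}\label{s:rep}

In this section $\cF$ carries the fibrant-projective model structure, and $[-,-]$
denotes maps in $\Ho(\Sp)$.

\begin{definition}
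A small functor $F$ is \emph{homotopy continuous} if it takes exact squares of
fibrant spectra to exact squares, and if
$\pi_*F(\prod_kX_k)\to\prod_k\pi_*F(X_k)$ is bijective for every set of fibrant
spectra $X_k$.
\end{definition}

This property is invariant under weak equivalence. It holds for $R^A$ when $A$ is
cofibrant. It passes to homotopy fibers of maps in $\cF$, because these commute
with homotopy pullbacks and homotopy products.

Let $F$ be homotopy continuous. A weak equivalence of fibrant spectra is an edge
of an exact square of fibrant spectra whose opposite edge is an identity, so $F$
preserves it by (E3). Hence $\pi_0F$, restricted to fibrant spectra, defines a
product preserving functor $h_F$ from $\Ho(\Sp)$ to abelian groups. It takes
distinguished triangles to exact sequences, since each is isomorphic to a fiber
sequence of fibrant spectra. For $A$ cofibrant, $h_{R^A}=[A,-]$.

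Suppose also that $F$ is fibrant, and let $A$ be fibrant and cofibrant. Any
$a\in h_F(A)$ is represented by a map $S\to F(A)$, and so by a map $R^A\to F$. The
latter induces
\[
a_*\colon[A,-]\to h_F,\qquad a_*(g)=h_F(g)(a).
\]

\begin{lemma}\label{solution}
If $F$ is fibrant and homotopy continuous, then $a_*$ is surjective for some
fibrant and cofibrant $A$ and some $a\in h_F(A)$.
\end{lemma}

\begin{proof}
Choose $\mu$ as in Lemma~\ref{cardinals} such that $F$ is $\mu$-accessible. For
fibrant $X$, every map $S\to F(X)$ factors through $F(X')\to F(X)$ for some map
$X'\to X$ with $X'$ fibrant and $\mu$-presentable. Up to isomorphism, the pairs
$(X',x')$ with $X'$ of this kind and $x'\in h_F(X')$ form a set. Let $A$ be a
fibrant and cofibrant replacement of $\prod_{(X',x')}X'$, and let $a$ be the element
with components $x'$.
\end{proof}

\begin{theorem}\label{brown}
A homotopy continuous small functor $F$ is weakly equivalent to $R^A$ for a
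fibrant and cofibrant spectrum $A$. If $F$ is cofibrant, there is a weak
equivalence $F\to R^A$.
\end{theorem}

\begin{proof}
The second statement follows from the first, as $R^A$ is fibrant. For the first we
may assume that $F$ is fibrant. Lemma~\ref{solution} gives $a\in h_F(A_0)$ with
$a_*$ surjective. Apply the same lemma to the homotopy fiber of the corresponding
map $R^{A_0}\to F$. With the Yoneda lemma in $\Ho(\Sp)$, this yields a map
$u\colon A_0\to A_1$ and an exact sequence
\[
[A_1,-]\xrightarrow{u^*}[A_0,-]\xrightarrow{a_*}h_F\longrightarrow0.
\]
Extend $u$ to a triangle $B\xrightarrow{v}A_0\xrightarrow{u}A_1\to\Sigma B$. Since
$h_F(u)(a)=a_*(u)=0$, we have $a=h_F(v)(b)$ for some $b\in h_F(B)$. Write $b=a_*(w)$
with $w\colon A_0\to B$, and put $e=vw$. Then $ue=0$ and $h_F(e)(a)=a$. The first
equation shows that $e^*=sa_*$ for some $s\colon h_F\to[A_0,-]$. The second gives
$a_*sa_*=a_*e^*=a_*$, so $a_*s$ is the identity.

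Thus $h_F$ is a retract of $[A_0,-]$. Idempotents split in any triangulated
category with countable coproducts \cite[Proposition~3.2]{BN}, so
$h_F\cong[A,-]$ for some $A$, which we take fibrant and cofibrant. The universal
element gives a map $\varphi\colon R^A\to F$ that is bijective on $\pi_0$ at every
fibrant spectrum.

For fibrant $X$, let $\Omega X$ be the fiber of a fibration to $X$ with weakly
contractible source. For homotopy continuous $G$, the long exact sequence gives
$\pi_{n+1}G(X)\cong\pi_nG(\Omega X)$, naturally in $G$. As $\Omega$ is an
autoequivalence of $\Ho(\Sp)$, the map $\varphi$ is bijective on $\pi_{n+1}$ at all
fibrant spectra if and only if it is so on $\pi_n$. Hence it is bijective on
$\pi_n$ for all $n\in\mathbb Z$, and is a weak equivalence.
\end{proof}

The first sentence of Theorem~\ref{brown} is \cite[Theorem~7.4]{BC}. The
introduction of \cite{BC} states that theorem with a direct map $F\to R^A$ for
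every $F$. The following example shows that this needs a further hypothesis, such
as cofibrancy.

\begin{example}
Work in symmetric spectra. Point $\Delta^1$ at the vertex $0$, and let
$r\colon\Delta^1\vee S^0\to\Delta^1$ be the identity on $\Delta^1$ and send the
extra vertex to $1$. Let $F$ be the cokernel of $Y(\Sigma^\infty r)$. Thus $F(X)$ is
the cokernel of a levelwise injection $X^{\Delta^1}\to X^{\Delta^1}\times X$, where
$X^{\Delta^1}$ is the pointed cotensor. As $X^{\Delta^1}$ is levelwise contractible,
the second factor gives a natural levelwise equivalence $X\to F(X)$ for every $X$.
So $F$ is homotopy continuous and not weakly contractible.

However, $ZF$ is the strict kernel of $\Sigma^\infty r$. This is $0$, because $r$
sends only the base point to the base point. By \eqref{yoneda}, every map
$F\to R^A$ is zero.
\end{example}

\end{document}
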